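\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[T1]{fontenc}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}

\newcommand\RR{\mathbf R}
\newcommand\TT{\mathbf T}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\inv{^{-1}}
\newcommand\red{/\!\!/}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\id{id}

\begin{document}

\title{A Short Proof of Diffeological Frobenius Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

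\begin{abstract}
Barbieri, Watts and Ziegler proved that symplectic and prequantum Frobenius
reciprocity are diffeomorphisms of diffeological spaces, compatible with reduced
forms whenever either side has one. We give one short proof of both theorems.
It exhibits the two sides as the same quotient of the same space, and compares
the forms along a single cotangent fiber, where the canonical form is zero.
Independently, we deduce from Sard's theorem that reduced forms always exist
when the group is second countable.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a closed subgroup of a Lie group $G$, and let $X$ and $Y$ be
Hamiltonian spaces for $G$ and $H$ respectively. Symplectic reduction provides
an induced space $\Ind_H^GY$ \cite{KKS78,Wei78} and spaces of intertwiners
\cite{GS82}, and these obey a Frobenius reciprocity
\begin{equation}\label{t}
  t:\Hom_G(X,\Ind_H^GY)\longrightarrow\Hom_H(\Res^G_HX,Y).
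\end{equation}
Guillemin and Sternberg \cite{GS83} found it for coadjoint orbits. Ratiu and
Ziegler \cite{RZ22} constructed the bijection $t$ in general, together with its
analogue for prequantum spaces. As the two sides can be singular, they suggested
comparing them as diffeological spaces with diffeological forms. Smoothness of
$t$ and $t\inv$ was addressed in \cite{BS23}. The complete result is due to
Barbieri, Watts and Ziegler \cite[2.1, 4.1]{BWZ26}: $t$ is a diffeomorphism, a
reduced form on either side entails one on the other, and the two correspond
under $t$.

Their proof, the simplest we know of, follows the set-theoretic argument of
\cite{RZ22} through a diagram of nine spaces. Its core is an identity between
$2$-forms \cite[2.7]{BWZ26}, verified plot by plot from the derivative of the
action, the bracket relations of the moment map, and the Maurer--Cartan
expression for the symplectic form of $T^*G$. The prequantum case takes a second
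computation. The authors note \cite[2.12]{BWZ26} that an easier identity, along
the fiber $T^*_eG$, gives part of the theorem, but that the rest needs the harder
one.

In Part I we show that the easier identity is enough. On a zero level, moving a
map by the group does not change the form that it pulls back
(Lemma~\ref{sweep}), so what holds along $T^*_eG$ holds everywhere. We therefore
parametrize the left side of \eqref{t} by translating that fiber. Both sides then
become quotients of one space, with one form, by one equivalence relation, and
all assertions follow together (Theorem~\ref{frobenius}). No bracket and no
formula for the symplectic form of $T^*G$ is needed, and the same words prove the
symplectic and prequantum cases. The map $t$ is that of \cite{RZ22}, and the
lemma is a form of the classical observation behind Marsden--Weinstein reduction
\cite{MW74}. Our contribution here is the way they are put together.

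Part II is not needed for Part I. It uses the same lemma to show that reduced
forms exist for every second countable group (Theorem~\ref{existence}), which
for such groups answers the question left open in \cite[1.4]{BWZ26}. A last
section recovers reciprocity for non-closed subgroups \cite[9.4]{BWZ26}.

\section*{Notation and background}

As in \cite{RZ22}, juxtaposition denotes left and right translation of vectors
and covectors of $G$, and we identify $\LG^*$ with $T^*_eG$. Thus the coadjoint
action is $\mu\mapsto g\mu g\inv$. The letter $q$ always stands for the base
point of $p\in T^*G$, and $\varpi$ for the canonical $1$-form,
$\varpi(\delta p)=\langle p,\delta q\rangle$. We leave out the projections and
inclusions when pulling forms back to products and subsets.

Subsets, products and quotients carry their usual diffeologies \cite{IZ13}. A
\emph{subduction} is a smooth surjection $f:E\to E'$ through which every plot of
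$E'$ lifts locally \cite[1.48]{IZ13}. Quotient maps, surjective submersions,
projections of products, and composites of subductions are subductions. So is
the restriction $f\inv(S)\to S$ over any $S\subset E'$, because lifts of a plot
of $S$ take their values in $f\inv(S)$. We use two textbook properties of
subductions \cite[1.51, 6.39]{IZ13}:
\begin{enumerate}
\item[(S1)] A map $t$ defined on $E'$ is smooth iff $t\circ f$ is. Hence two
subductions with the same source and the same fibers differ by a diffeomorphism
of their targets.
\item[(S2)] The pull-back $f^*$ is injective on differential forms.
\end{enumerate}

\part{Frobenius reciprocity}

\section{$G$-spaces and their reductions}

We treat two cases at once. A \emph{$G$-space} $(W,\theta,\Phi)$ is a
$G$-manifold with an invariant form $\theta$ and an equivariant \emph{moment map}
$\Phi:W\to\LG^*$, where for all $Z\in\LG$ either
\begin{equation}\label{moment}
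  \text{(a)}\ \ \mathrm i_{Z_W}\theta=-d\langle\Phi,Z\rangle
  \qquad\text{or}\qquad
  \text{(b)}\ \ \mathrm i_{Z_W}\theta=\langle\Phi,Z\rangle.
\end{equation}
In the \emph{Hamiltonian} case (a), $\theta$ is a symplectic form; we then put
$\theta_{T^*G}=d\varpi$ and let $\TT$ be the trivial group. In the
\emph{prequantum} case (b), $\theta$ is a contact $1$-form whose Reeb field
generates a free circle action; we then put $\theta_{T^*G}=\varpi$ and let $\TT$
be the circle. In both cases $\TT$ commutes with $G$ and preserves $\Phi$. We
write $W^-$ for $(W,-\theta,-\Phi)$, and $\Res^G_HW$ for $W$ with the action of
$H$ and moment map $\Phi(\cdot)_{|\LH}$.

\begin{defi}
The \emph{reduced space} is the diffeological space $W\red G=\Phi\inv(0)/G$. A
form on it is called \emph{reduced} if its pull-back to $\Phi\inv(0)$ is the
restriction of $\theta$. By (S2) there is at most one such form.
\end{defi}

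\begin{exem}[Induced spaces]\label{induced}
Let $(Y,\theta_Y,\Psi)$ be an $H$-space. Give $T^*G\times Y$ the form
$\theta_{T^*G}+\theta_Y$, the $H$-action $h(p,y)=(ph\inv,h(y))$ and the moment map
\[
  \psi(p,y)=\Psi(y)-(q\inv p)_{|\LH}.
\]
Then $\Ind_H^GY:=\psi\inv(0)/H$, and we write $[p,y]$ for its points. As $H$ acts
freely and properly, this is a manifold with a reduced form $\theta_{\Ind}$. It
is a $G$-space with moment map $[p,y]\mapsto pq\inv$, on which $G\times\TT$ acts
by $(g,z)[p,y]=[gp,z(y)]$. See \cite[\S\S1,\,6]{RZ22}.
\end{exem}

\begin{exem}[Intertwiner spaces]\label{hom}
For $G$-spaces $(X_i,\theta_i,\Phi_i)$, the quotient of $X_1^-\times X_2$ by
$z(x_1,x_2)=(z(x_1),z(x_2))$, $z\in\TT$, is a $G$-space, whose form and moment
map come from $\theta_2-\theta_1$ and $\Phi_2-\Phi_1$. Its reduced space is by
definition $\Hom_G(X_1,X_2)$ \cite[\S\S3,\,8]{RZ22}. Restricting the first
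quotient map over the zero level and composing with the second, we get a
subduction
\[
  \{(x_1,x_2):\Phi_1(x_1)=\Phi_2(x_2)\}\longrightarrow\Hom_G(X_1,X_2).
\]
Its fibers are the $G\times\TT$-orbits. By (S2), a form on $\Hom_G(X_1,X_2)$ is
reduced iff this map pulls it back to $\theta_2-\theta_1$.
\end{exem}

All that we need to know about moment maps is the following. (Compare
\cite[Lemma 3.3]{Wat22}, and the computation \cite[6.8]{BWZ26}.)

\begin{lemm}\label{sweep}
Let $(W,\theta,\Phi)$ be a $G$-space, $U$ a manifold, and $P:U\to W$ a smooth map
with $\Phi\circ P=0$. Define $F:G\times U\to W$ by $F(g,u)=g(P(u))$, and let
$\pr$ be the projection onto $U$. Then $F^*\theta=\pr^*P^*\theta$.
\end{lemm}

\begin{proof}
By equivariance, $\Phi\circ F=0$. The vector field $(Zg,0)$ on $G\times U$ is
$F$-related to $Z_W$, so by \eqref{moment} its interior product with $F^*\theta$
vanishes. These fields span the directions tangent to $G$. Hence $F^*\theta$,
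like $\pr^*P^*\theta$, is determined by its restrictions to the slices
$\{g\}\times U$. There it equals $P^*g^*\theta=P^*\theta$.
\end{proof}

\section{Symplectic and prequantum Frobenius reciprocity}

\begin{theo}[{\cite[2.1, 4.1]{BWZ26}}]\label{frobenius}
Let $(X,\theta_X,\Phi)$ be a $G$-space and $(Y,\theta_Y,\Psi)$ an $H$-space, both
Hamiltonian or both prequantum. There is a diffeomorphism
\[
  t:\Hom_G(X,\Ind_H^GY)\longrightarrow\Hom_H(\Res^G_HX,Y)
\]
such that a form $\eta$ on the target is reduced iff $t^*\eta$ is. In particular,
a reduced form exists on one side iff it does on the other, and then $t$ relates
the two.
\end{theo}

\begin{proof}
By \eqref{hom}, the two sides are the images, under subductions $\alpha$ and
$\beta$, of
\begin{align*}
  A&=\{(x,[p,y]):\Phi(x)=pq\inv\},&\text{with form }\ \theta_A&=\theta_{\Ind}-\theta_X,\\
  B&=\{(x,y):\Phi(x)_{|\LH}=\Psi(y)\},&\text{with form }\ \theta_B&=\theta_Y-\theta_X.
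\end{align*}
Regard $\Phi(x)$ as a covector at $e$. Then $(x,y)\in B$ means that
$\psi(\Phi(x),y)=0$, and in that case $(x,[\Phi(x),y])\in A$. Translating this
point by $G$ defines a smooth map
\[
  \kappa(g,x,y)=\bigl(g(x),[g\Phi(x),y]\bigr),
\]
which fits into the diagram
\[
\begin{tikzcd}
  A\ar[d,swap,"\alpha"] & G\times B\ar[l,swap,"\kappa"]\ar[r,"\pr"] & B\ar[d,"\beta"]\\
  \Hom_G(X,\Ind_H^GY)\ar[rr,dashed,"t"] && \Hom_H(\Res^G_HX,Y).
\end{tikzcd}
\]

\emph{Step 1: $\kappa$ is a subduction.} If $(x,[p,y])\in A$, then
$q\inv p=\Phi(q\inv(x))$ by equivariance. So $\psi(p,y)=0$ says that
$(q\inv(x),y)\in B$, and
\[
  (x,[p,y])=\kappa(q,q\inv(x),y).
\]
Thus $\kappa$ is onto. The same formula lifts plots, since any plot of $A$ is
locally of the form $(x,[p,y])$ with $x$, $p$, $y$ smooth.

\emph{Step 2: $\alpha\circ\kappa$ and $\beta\circ\pr$ have the same fibers.}
Neither map depends on the variable in $G$. The points $\kappa(e,x,y)$ and
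$\kappa(e,x',y')$ lie in one $G\times\TT$-orbit iff
\[
  x'=g(z(x)),\qquad \Phi(x')=g\Phi(x)h\inv,\qquad y'=h(z(y))
\]
for some $(g,h,z)\in G\times H\times\TT$. Comparing base points in the middle
equation forces $g=h$, and when $g=h$ that equation follows from the first. What
remains says that $(x,y)$ and $(x',y')$ lie in one $H\times\TT$-orbit.

\emph{Step 3: $\kappa^*\theta_A=\pr^*\theta_B$.} The $G$-space $X^-\times T^*G$,
with action $g(x,p)=(g(x),gp)$, has moment map $pq\inv-\Phi(x)$. This vanishes
along $P(x)=(x,\Phi(x))$. As $\varpi$, and hence $d\varpi$, restricts to zero on
the fiber $T^*_eG$, we have $P^*(\theta_{T^*G}-\theta_X)=-\theta_X$. By
Lemma~\ref{sweep}, $F(g,x)=(g(x),g\Phi(x))$ also pulls $\theta_{T^*G}-\theta_X$
back to $-\theta_X$. So by the definition of $\theta_{\Ind}$ we have, on
$G\times B$,
\[
  \kappa^*\theta_A=(F\times\id_Y)^*(\theta_{T^*G}-\theta_X+\theta_Y)
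  =\theta_Y-\theta_X .
\]

Now Steps 1, 2 and (S1) give a diffeomorphism $t$ with
$t\circ\alpha\circ\kappa=\beta\circ\pr$. For any form $\eta$ of the relevant
degree on its target, Step 3 gives
\[
  \kappa^*(\alpha^*t^*\eta-\theta_A)=\pr^*(\beta^*\eta-\theta_B).
\]
By (S2), one parenthesis vanishes iff the other does. That is, $t^*\eta$ is
reduced iff $\eta$ is.
\end{proof}

\begin{rema}
Step 1 shows that $t$ sends the class of $(x,[p,y])$ to that of $(q\inv(x),y)$.
So it is the bijection of \cite{RZ22} and \cite{BWZ26}. The formulas in Steps 1
and 2 go back to \cite[\S3]{RZ22}, and Step 3 expresses the familiar
identification of $(X^-\times T^*G)\red G$ with $X^-$.
\end{rema}

\part{Reduced forms}

Reduced forms are shown to exist in \cite[6.4, 7.1, 8.1]{BWZ26} for actions that
are strict, or locally free with $G$ connected, or proper. The last two cases rest
on the theorem of \cite{HMS11} about foliations and on stratified symplectic
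reduction. (Existence is asserted in general in \cite{BS23}, but from invariance
of the form alone, which does not suffice.) Related descent theorems for basic
forms on manifolds appear in \cite{Wat12,KW16,Lin26}.

The basic tool is Souriau's criterion \cite[2.5c]{Sou85}, \cite[6.38]{IZ13}:
\begin{enumerate}
\item[(S3)] A form $\theta$ on $E$ is a pull-back by a subduction $f:E\to E'$ iff
$P^*\theta=Q^*\theta$ for all plots $P,Q:U\to E$ with $f\circ P=f\circ Q$.
\end{enumerate}
For a reduced space, the condition on $P$ and $Q$ is that $Q(u)=R(u)(P(u))$ for
some map $R:U\to G$. If $R$ is smooth, then pulling Lemma~\ref{sweep} back by
$u\mapsto(R(u),u)$ gives
\begin{equation}\label{smoothR}
  Q^*\theta=P^*\theta .
\end{equation}
Strict actions are those for which $R$ can always be chosen smooth locally, so
this settles their case. In general no smooth choice is possible. As in
\cite{HMS11,Wat12,BWZ26}, we then prove \eqref{smoothR} on a dense set and
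conclude by continuity. Here the dense set comes from Sard's theorem, and no
structure theory of the action is needed.

\section{When $G$ is second countable}

\begin{theo}\label{existence}
If $G$ is second countable, then $W\red G$ carries a reduced form for every
Hamiltonian or prequantum $G$-space $(W,\theta,\Phi)$.
\end{theo}

\begin{proof}
Let $P,Q:U\to\Phi\inv(0)$ be plots with $Q(u)\in G(P(u))$ for all $u$. By (S3) we
must show that $P^*\theta=Q^*\theta$. On $G\times U$, put $F(g,u)=g(P(u))$ and
$F'(g,u)=Q(u)$. The set $S$ where $F=F'$ projects onto $U$. For $s\in S$, let
\[
  K_s=\Ker\bigl(DF(s)-DF'(s)\bigr).
\]
The forms $F^*\theta$ and $F'^*\theta$ agree on $K_s$. The first is
$\pr^*P^*\theta$ by Lemma~\ref{sweep}, and the second is $\pr^*Q^*\theta$. Hence
$P^*\theta$ and $Q^*\theta$ agree on $\pr_*(K_s)$. By continuity it is enough to
prove that, for almost every $u\in U$,
\begin{equation}\label{onto}
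  \pr_*(K_s)=T_uU\quad\text{for all $s\in S$ above $u$.}
\end{equation}

Let $S_r$ be the set of $s\in S$ where $K_s$ has codimension $r$. Near a point
$s\in S_r$, use a chart of $W$ to regard $F-F'$ as a vector-valued function.
Choose $r$ of its components whose differentials are independent at $s$, hence
on an open neighborhood $O$ of $s$. Their common zeros form a submanifold
$\Sigma\subset O$ of codimension $r$, which contains $S\cap O$. At every
$s'\in S_r\cap O$ we have $K_{s'}\subset T_{s'}\Sigma$, and so
$K_{s'}=T_{s'}\Sigma$ by dimension.

Since $G\times U$ is second countable, countably many such $O$ cover each $S_r$.
We thus obtain countably many submanifolds $\Sigma$ such that every $s\in S$ lies
on one of them with $T_s\Sigma=K_s$. By Sard's theorem \cite{Sar42}, the critical
values of each smooth map $\pr_{|\Sigma}:\Sigma\to U$ have measure zero. Any $u$
outside the union of these null sets satisfies \eqref{onto}.
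\end{proof}

\begin{rems}
(a) The theorem contains \cite[7.1]{BWZ26}, because connected Lie groups are
second countable. It contains \cite[8.1]{BWZ26} for second countable $W$, because
a Lie group acting properly on such a (nonempty) manifold is $\sigma$-compact.

(b) The hypothesis cannot simply be dropped. Let $\RR^2$, made discrete, act on
the symplectic plane by translations. The reduced space is a point, and the area
form does not descend to it. This imitates an example in \cite{Lin26}.
\end{rems}

\section{Applications: non-closed subgroups, and unconditional reciprocity}

Any subgroup $H\subset G$ has a canonical Lie group structure, for which a map
from a manifold into $H$ is smooth iff it is smooth into $G$
\cite[III.4.5, Prop.~9]{Bou72}. The formulas of \eqref{induced} then still define
a diffeological space $\Ind_H^GY$, with an action of $G\times\TT$ and a map to
$\LG^*$. Once it has a reduced form, the description in \eqref{hom} defines
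$\Hom_G(X,\Ind_H^GY)$ and tells us which form on it is to be called reduced.

\begin{coro}[{\cite[9.1, 9.4]{BWZ26}}]\label{nonclosed}
For an arbitrary subgroup $H\subset G$, the space $\Ind_H^GY$ carries a reduced
form, and Theorem~\ref{frobenius} holds.
\end{coro}

\begin{proof}
Two plots $(p,y)$ and $(p',y')$ of $\psi\inv(0)$ with the same image in
$\Ind_H^GY$ differ by the action of $R=q'^{-1}q$. This map is smooth into $G$,
hence into $H$. So \eqref{smoothR}, applied to the $H$-space $T^*G\times Y$, and
(S3) provide $\theta_{\Ind}$. The proof of Theorem~\ref{frobenius} made no other
use of $H$ being closed.
\end{proof}

\begin{coro}
Suppose that $H$ is second countable, for instance closed in a second countable
group $G$. Then both sides of \eqref{t} carry reduced forms, and $t$ relates
them, in the Hamiltonian as well as the prequantum case.
\end{coro}

\begin{proof}
The right side carries one by Theorem~\ref{existence}, and
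Corollary~\ref{nonclosed} transfers it to the left.
\end{proof}

\end{document}
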